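# The Least Coupling Principle Beyond the Linear Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cosmological attraction of a massless dilaton toward a point of least coupling is studied without linearizing the field equations. The standard estimate makes the residual coupling proportional to the unknown initial displacement $\Delta\varphi$. It is shown that the residual coupling is in fact a bounded function of $\Delta\varphi$, and that all large displacements of a given sign lead to one limiting cosmology. For a common parabolic mass function of curvature $\beta\ge20$, the coupling strength obeys $\alpha^2\le6.5\,\beta^{-1/2}Z^{-3/2}$, where $Z\ge1$ is the ratio of matter to radiation density. This holds for every initial value and every spectrum of early mass thresholds, and both exponents are optimal. Within the approximations of Damour and Polyakov, their estimate $1.36\times10^{-18}\kappa^{-4}(\Delta\varphi)^2$ for the violation of the equivalence principle is replaced by a ceiling $5.3\times10^{-20}\kappa^{-5}$, which contains no initial data.

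## I. INTRODUCTION

A massless scalar with gravitational-strength couplings has to pass two severe tests: (i) the Cassini measurement of the Eddington parameter, $\gamma-1=(2.1\pm2.3)\times10^{-5}$ [1], and (ii) the universality of free fall, verified to a few parts in $10^{15}$ [2]. Damour and Polyakov [3] (hereafter DP) showed how the string dilaton $\varphi$ could do so, extending the tensor-scalar attractor of Damour and Nordtvedt [4]. If all masses have a minimum at the same value $\varphi_m$, the expansion drives $\varphi$ there, and the couplings $\alpha_A=\partial\ln m_A/\partial\varphi$ become small. Their quantitative result is

$$\varphi_0-\varphi_m=F_t\,\Delta\varphi,\qquad (\Delta a/a)^{\max}_{\rm rms}=1.36\times10^{-18}\,\kappa^{-4}(\Delta\varphi)^2 .\tag{1.1}$$

Here $\varphi_0$ is the present value, $\Delta\varphi=\varphi_{\rm in}-\varphi_m$, $F_t$ is an attraction factor, and $\kappa\sim1$ is the curvature of the string-loop coupling function.

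Equation (1.1) contains an unknown initial value. Moreover, it comes from a linearization that fails for the natural choice $\Delta\varphi\sim1$. The curvatures $\beta_A=\partial\alpha_A/\partial\varphi$ at the minimum are about $40\kappa$, so the initial masses exceed the present ones by many orders of magnitude, whereas the linear theory holds them fixed.

The nonlinear regime has been explored numerically. Damour and Pichon [5] integrated through $e^+e^-$ annihilation and bounded the present coupling using nucleosynthesis data. Coc *et al.* [6] included the earlier thresholds and found that nonlinear effects strengthen the attraction. For a constant coupling $\alpha$, Erickcek *et al.* [7] found an attracting "surfing" solution on which $m/T$ stays fixed, and this idea underlies Sec. IV below. [Analytical studies of the late-time approach to general relativity include Refs. [8–10]. A global convergence proof for a vacuum model with a potential is given in Ref. [11].] We know of no earlier bound on the residual coupling that holds for all initial values.

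In this paper we establish the following for the exact Friedmann equations:

(i) There is a monotonic measure of the distance from general relativity, valid through any number of overlapping thresholds.

(ii) It falls to a value of order $1/\beta$, however large $\Delta\varphi$ was. [The explicit bound acquires a logarithm when the $\beta_A$ differ.]

(iii) Whether or not the $\beta_A$ differ, the solution converges as $\Delta\varphi\to\pm\infty$, at a rate which we bound.

(iv) The matter era then gives the explicit, uniform bound quoted in the abstract.

We also derive the nonlinear replacement for Eq. (1.1). That last step, unlike (i)–(iv), uses the approximations of DP.

## II. THE DILATON AND ITS SOURCES

We use the Einstein-frame action of DP,

$$S=\int d^4x\sqrt g\left\{\frac{R}{4q}-\frac{(\nabla\varphi)^2}{2q}\right\}+S_m,\qquad q=4\pi\overline G .\tag{2.1}$$

As they do, we take a spatially flat universe and neglect vacuum energy and phase transitions. Put $x=(\varphi-\varphi_m)/\sqrt3$, and normalize the mass functions by $m_A(0)=1$. A prime will denote the derivative of a function with respect to its argument.

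The matter consists of radiation and finitely many sectors $A$. With $a$ the scale factor, its energy density has the form

$$U(a,x)\equiv\tfrac23q\,a^4\rho=U_0+\sum_AU_A(y_A),\qquad y_A=a^2m_A^2(x),\qquad U_0>0 .\tag{2.2}$$

The pressure and the dilaton source are given by $\rho-3P=a^{-3}\partial_a(a^4\rho)$ and $\sigma=-\partial\rho/\partial\varphi$. We make two assumptions. The first concerns the thermal history.

**(T)** *Each $U_A$ is continuous, nondecreasing and concave on $[0,\infty)$, vanishes at $0$, and is $C^2$ for $y>0$.*

The comoving energy of a particle of present mass $\mu$ is $({\bf k}^2+\mu^2y)^{1/2}$, which is increasing and concave in $y$. Sums and minima of such functions have the same two properties. Hence (T) covers:

- dust and collisionless gases;
- an isentropic ideal plasma whose massive species share one mass function, as in Refs. [5,6], since its energy is the minimum over occupation numbers at fixed entropy;
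- thresholds with different mass functions treated at fixed $aT$, as in DP Eq. (4.2), with $U_A$ the mass-dependent part of the comoving free energy.

The second assumption concerns the masses. Define $t=\tanh x$, $\nu_A(t)=m_A(x)/\cosh x$ and $k_A=(3\beta_A-1)/2$.

**(M)** *Each $m_A$ is smooth, $k_A>0$, and $(\nu_A-1)/t^2$ is nondecreasing in $|t|$.*

The limit of this ratio at $t=0$ is $k_A$, so (M) gives

$$t\nu_A'\ge2(\nu_A-1)\ge2k_At^2 .\tag{2.3}$$

In particular $m_A'$ has the sign of $x$.

For (M) it suffices that $m$ be a convex function of $x^2$ and that $\lambda\equiv m'/m\ge\frac32\tanh x$ for $x>0$. Indeed, convexity gives $1/m\ge1-x\lambda/2$, so that

$$\begin{aligned}\frac{t\nu'-2(\nu-1)}{\nu}&=\lambda\sinh x\cosh x-\sinh^2x-2+\frac{2\cosh x}{m}\\&\ge\lambda\cosh x\,(\sinh x-x)-(\cosh x-1)^2\\&\ge\tfrac12\sinh x\,\left[\sinh x+4\tanh\tfrac x2-3x\right].\end{aligned}$$

The last bracket vanishes at $0$, and its derivative $\cosh x+4/(1+\cosh x)-3$ is nonnegative.

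This criterion covers both families used by DP. The parabolic one is

$$\ln m_A=\tfrac12\beta_A(\varphi-\varphi_m)^2=\tfrac32\beta_Ax^2,\qquad\beta_A\ge\tfrac12 .\tag{2.4}$$

The string ansatz, DP Eqs. (2.11) and (4.5), is

$$\ln m_A=\tfrac14s+L_A(1-e^{-s/2}),\qquad s=3\kappa x^2,\quad\kappa\ge1,\quad L_A\ge0 .\tag{2.5}$$

Here $\beta_A=\kappa(L_A+\frac12)$, $\lambda\ge\frac32\kappa x$, and $m_A^{-1}d^2m_A/ds^2=\frac1{16}+\frac14L_A^2e^{-s}>0$.

## III. CLASSICAL COSMOLOGY WITHOUT LINEARIZATION

Let a dot denote the derivative with respect to conformal time $\eta$. The field equations, DP Eqs. (3.2), become

$$\dot a^2-a^2\dot x^2=U,\qquad\ddot a=\tfrac12\partial_aU-a\dot x^2,\qquad\frac{d}{d\eta}(a^2\dot x)=-\tfrac12\partial_xU .\tag{3.1}$$

As in Refs. [3,5,6], the field starts at rest: $x\to x_{\rm in}=\Delta\varphi/\sqrt3$ and $a\dot x\to0$ as $a\to0$. We take $x_{\rm in}>0$, the other sign following by reflection.

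We introduce the variables which turn a minimally coupled scalar into a conformally coupled one [12],

$$X=a\cosh x,\qquad Y=a\sinh x .$$

Then $t=Y/X$ and $y_A=X^2\nu_A^2(t)$, and Eqs. (3.1) read

$$\dot X^2-\dot Y^2=U,\qquad\ddot X=\tfrac12\partial_XU,\qquad\ddot Y=-\tfrac12\partial_YU .\tag{3.2}$$

Note that $X>|Y|$ and $\dot X>|\dot Y|$.

Let $\overline U(X)=U_0+\sum_AU_A(X^2)$ describe the general relativistic universe with the same matter content. Define

$$E\equiv\dot X^2-\overline U(X)=\dot Y^2+W,\qquad W=\sum_A\left[U_A(X^2\nu_A^2)-U_A(X^2)\right]\ge0 .\tag{3.3}$$

For a field at rest in pure radiation, $E=\overline U\sinh^2x$. Thus $3E/\overline U$ plays the role of a squared displacement of $\varphi$. From Eqs. (3.2),

$$\dot E=2X\dot X\sum_A\left[U_A'(X^2\nu_A^2)\,\nu_A(\nu_A-t\nu_A')-U_A'(X^2)\right].\tag{3.4}$$

By Eq. (2.3), $\nu_A(\nu_A-t\nu_A')\le\nu_A(2-\nu_A)\le1$. By (T), $0\le U_A'(X^2\nu_A^2)\le U_A'(X^2)$. Every term in the sum is therefore nonpositive, and *on any expanding solution*

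$$\dot E\le0 .\tag{3.5}$$

All such solutions extend to $a=\infty$. Indeed, $\dot a\ge U_0^{1/2}$ and $\dot X^2\le{\rm const}\,(1+X^2)$, so the velocities and $\cosh x=X/a$ stay finite.

For our initial conditions, $\dot Y^2\le E\le U_0\sinh^2x_{\rm in}$. Since $\dot X^2\ge\dot Y^2+U_0$, we have $|dY/dX|\le\tanh x_{\rm in}$, and hence

$$|x|\le x_{\rm in}\quad\text{at all times.}\tag{3.6}$$

## IV. LOSS OF MEMORY DURING THE RADIATION-DOMINATED ERA

A mass threshold acts as a wall in field space, located where $a\,m_A(x)$ takes a fixed value. The wall moves toward the minimum at the speed $|dx/d\ln a|=m_A/m_A'$, which is small when the coupling is strong. A distant dilaton is therefore pushed in slowly and arrives with little energy. We now make this precise.

### A. A ceiling on the energy

Take the masses (2.4), and put $\beta=\min_A\beta_A$ and $\epsilon=1/(3\beta-1)$. Define $x_1>0$ by $3\beta x_1\tanh x_1=1$. From $1-\tanh^2x\le x^{-1}\tanh x\le1$ we get

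$$\frac1{3\beta+1}\le\tanh^2x_1\le\frac1{3\beta}\le x_1^2,\qquad\sinh^2x_1\le\epsilon .\tag{4.1}$$

If $x_{\rm in}\le x_1$, then $E\le\epsilon U_0$ from the start. Suppose that $x_{\rm in}>x_1$, and that the field first reaches $x_1$ at time $\eta_1$, with $X=X_1$. [In the presence of dust it always does; see Sec. V.] Until then $\dot x\le0$, by Eqs. (3.1).

For $x\ge x_1$ define the rapidity $\chi(x)$ of the wall by $\coth\chi=3\beta x$. Then $\chi(x_1)=x_1$ and $\chi'=-3\beta\sinh^2\chi$. In the frame of the wall the velocity has components

$$K=\dot a\cosh\chi+a\dot x\sinh\chi>0,\qquad Q=\dot a\sinh\chi+a\dot x\cosh\chi .$$

They satisfy

$$K^2-Q^2=U,\qquad a\dot x=Q\cosh\chi-K\sinh\chi,\qquad K(\eta_1)=\dot X(\eta_1).\tag{4.2}$$

Equations (3.1) give

$$\dot K=a\cosh\chi\sum_Am_A^2U_A'\left(1-\frac{\beta_A}\beta\right)-(1-\chi')\,\dot xQ\ \le\ -(1-\chi')\,\dot xQ .\tag{4.3}$$

We estimate the right-hand side in two ways.

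Eliminating $Q$ by Eq. (4.2) gives $-\dot xQ\le-K\dot x\tanh\chi$. Initially $K=U_0^{1/2}\cosh\chi(x_{\rm in})$, so integration yields

$$K(\eta_1)\le U_0^{1/2}\cosh x_1\,\exp\int_{x_1}^{x_{\rm in}}\frac{dx}{3\beta x}.$$

With Eqs. (3.5) and (4.1), it follows that *for arbitrary $\beta_A$ and all $\eta\ge\eta_1$,*

$$E\le U_0\left[(1+\epsilon)\,(\beta\Delta\varphi^2)^{1/(3\beta)}-1\right].\tag{4.4}$$

For large $\beta$ this replaces $(\Delta\varphi)^2$ by $[1+\ln(\beta\Delta\varphi^2)]/\beta$.

When all the $\beta_A$ equal $\beta$, the logarithm can be removed. Put $j=\ln(am)$, so that $U=\overline U(e^j)$ and $Q=a\sinh\chi\,dj/d\eta$. Eliminating $\dot x$ by Eq. (4.2) gives $-\dot xQ\le KQ\sinh\chi/a$. Therefore

$$\frac{d\ln K}{d\eta}\le g\,\frac{dj}{d\eta},\qquad g=\sinh^2\chi\,(1+3\beta\sinh^2\chi).\tag{4.5}$$

The coefficient $g$ is nondecreasing in time, and $g(\eta_1)\le\epsilon(2+\epsilon)$. Also

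$$0<j(\eta_1)-\ln X_1=\ln\nu(\tanh x_1)=\tfrac12x_1\coth x_1-\ln\cosh x_1\le\tfrac12,$$

where the last step uses $(x\coth x)'\le\tanh x$.

Since $j\to-\infty$ initially, there is a last time $\eta_*<\eta_1$ at which $j=\ln X_1$. Integrating Eq. (4.5) by parts from that time,

$$\ln\frac{K(\eta_1)}{K(\eta_*)}\le g(\eta_1)\,[j(\eta_1)-\ln X_1]-\int_{\eta_*}^{\eta_1}(j-\ln X_1)\,dg\le\tfrac12\epsilon(2+\epsilon).$$

At $\eta_*$ we have $Q\ge0$ and $\dot x\le0$, so Eq. (4.2) gives $0\le Q\le K\tanh\chi$. Hence

$$K^2(\eta_*)\le U\cosh^2\chi\le(1+\epsilon)\,\overline U(X_1).$$

We conclude that *for a common mass function, every $x_{\rm in}>x_1$ and all $\eta\ge\eta_1$,*

$$E\le\delta\,\overline U(X_1),\qquad\delta\equiv(1+\epsilon)\,e^{\epsilon(2+\epsilon)}-1 .\tag{4.6}$$

The product $\beta\delta=(1+\epsilon)\delta/(3\epsilon)$ is a power series in $\epsilon$ with positive coefficients. Evaluating it at $\epsilon=1/59$ gives

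$$\delta\le1.05/\beta\qquad(\beta\ge20).\tag{4.7}$$

### B. Convergence to a single solution

We now allow different mass functions, not necessarily parabolic. In this subsection we assume that every sector was initially relativistic, in the sense that $0<U_A'(0)<\infty$ and $yU_A''(y)\to0$ as $y\to0$. Thermal Bose and Fermi gases have these properties. Define

$$V(x)=U_0^{-1}\sum_AU_A'(0)\,m_A^2(x),\qquad\Lambda=\frac{V'}{2V}.$$

We also assume that $\Lambda\to\infty$ and $\Lambda'/\Lambda^2\to0$ as $x\to\infty$. This holds for both (2.4) and (2.5), where $\Lambda'$ tends to a positive constant.

Let $p=\ln a$, $\xi=\Lambda^2a^2V$ and $w=-\Lambda\,dx/dp$. Equations (3.1) give exactly

$$\begin{aligned}\frac{d\xi}{dp}&=2\xi\left[1-\left(1+\frac{\Lambda'}{\Lambda^2}\right)w\right],\\ \frac{dw}{dp}&=\left(1-\frac{w^2}{\Lambda^2}\right)\left[h\xi-\left(1+\frac\Theta2\right)w\right]-\frac{\Lambda'}{\Lambda^2}w^2,\end{aligned}\tag{4.8}$$

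where $\Theta=a\,\partial_aU/U$ and $h=\partial_xU/(a^2V'U)$.

The quantity $hU/U_0$ is an average of the ratios $U_A'(y_A)/U_A'(0)$, with positive weights that depend only on $x$. Moreover $y_A=O(\xi/\Lambda^2)$. Thus $h-1$, $\Theta$, $\xi\partial_\xi h$ and $\xi\partial_\xi\Theta$ tend to zero as $x\to\infty$, uniformly for bounded $\xi$. On compact subsets of $\xi>0$, the system (4.8) therefore tends, with its first derivatives in $(\xi,w)$, to

$$\frac{d\xi}{dp}=2\xi(1-w),\qquad\frac{dw}{dp}=\xi-w .\tag{4.9}$$

This is the equation of the isothermal sphere [13], and its fixed point $(1,1)$ is the surfing solution of Ref. [7]. [The same limit equation governs singular solutions of supercritical elliptic equations [14]. The argument below is a cosmological counterpart of that theory.]

Along Eq. (4.9), the function $(w-1)^2+\xi-\ln\xi$ has derivative $-2(w-1)^2$. Its sublevel sets are compact, and the only orbit contained in $w=1$ is the fixed point. So all orbits with $\xi>0$ tend to $(1,1)$, uniformly on compact sets. The eigenvalues there are $(-1\pm i\sqrt7)/2$.

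Put $\zeta=-\frac12\ln V(x)$, so that $d\zeta/dp=w$. We proceed in three steps.

*(i) Approach.* Our solutions start from $\xi=w=0$. For large $x$, in the region $\xi\le\frac18$, $0\le w\le\frac14$, Eqs. (4.8) imply

$$d\xi/dp\ge\xi,\qquad dw/dp\le\tfrac54\xi-\tfrac34w .$$

The solution must therefore leave this region through the side $\xi=\frac18$. Up to that time $\int\xi\,dp\le\frac18$, so $\zeta-\zeta_{\rm in}=\int w\,dp\le\frac5{24}$, and $x$ is still large.

The flow (4.9) carries this side into any given neighborhood of $(1,1)$ in a fixed time. By continuous dependence, so does the flow (4.8) when $x_{\rm in}$ is large. The solution thus enters that neighborhood with $\zeta-\zeta_{\rm in}$ bounded independently of $x_{\rm in}$.

*(ii) Contraction.* Near $(1,1)$ we use $\zeta$ as the time. Equations (4.8), divided by $w$, then form a closed system which is the same for all $x_{\rm in}$. Choose a Euclidean norm in which the linearized flow of (4.9) is $e^{-\zeta/2}$ times a rotation, and fix $0<n<\frac14$.

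By the $C^1$ convergence above, there are a small ball around $(1,1)$ and a number $\zeta_0$ with the following properties. For $\zeta\le\zeta_0$, solutions cannot leave the ball, and the distance between any two solutions in it decreases at least as fast as $e^{-2n\zeta}$.

*(iii) Passage to the limit.* Take two large initial values $\tilde x_{\rm in}>x_{\rm in}$. By (i) and (ii), both solutions lie in the ball from $\zeta=\zeta(x_{\rm in})+O(1)$ up to $\zeta_0$. Their distance at $\zeta_0$ is therefore $O(V(x_{\rm in})^{-n})$.

The data at $\zeta_0$ thus converge as $x_{\rm in}\to\infty$. The subsequent flow is $C^1$ and exists for all later $a$ by Sec. III, so it preserves the rate. Earlier values of $a$ are covered by lowering $\zeta_0$.

We have shown that *there is a solution $x_\infty(a)$ such that, at each fixed $a$ and for each $n<\frac14$,*

$$x(a;x_{\rm in})=x_\infty(a)+O\!\left(V(x_{\rm in})^{-n}\right)\qquad(x_{\rm in}\to\infty),\tag{4.10}$$

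*and likewise for $dx/da$.* The limit is not the general relativistic solution, since $x_\infty>0$ at $\zeta_0$. Together with Eq. (3.6), this proves that *the present value of the dilaton is a bounded function of $\Delta\varphi$ on the whole real line.* For the masses (2.4), the error in Eq. (4.10) is $O(\exp[-n\beta_{\max}\Delta\varphi^2])$.

### C. Strong thresholds

To compare with Eq. (1.1), we adopt in this subsection the approximations of DP. The thresholds are treated one at a time, back-reaction is neglected, and each has strength $b=\beta g_A/g_*\gg1$. Here $g_A/g_*$ is the fraction of the relativistic degrees of freedom carried by the species.

Put $u=\beta^{1/2}(\varphi-\varphi_m)$. If the field dependence (2.4) of the mass is retained, DP Eq. (4.7) becomes

$$u_{pp}+u_p=-\frac{45\,b}{2\pi^4}\,\tau_\pm(m/T)\,u,\qquad m/T=e^{p+u^2/2},$$

where $\tau_\pm$ is their threshold function. For $m\ll T$ the coefficient of $-u$ is $C_\pm b\,(m/\pi T)^2$, with $C_+=15/8$ for fermions and $C_-=15/4$ for bosons. In terms of $r=(C_\pm b)^{1/2}e^p/\pi$, all parameters drop out:

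$$u_{rr}+\frac2ru_r+u\,e^{u^2}=0,\qquad u(0)=\beta^{1/2}\Delta\varphi,\quad u_r(0)=0 .\tag{4.11}$$

The assumption $m\ll T$ is consistent for every $\Delta\varphi$. On the first descent, Eq. (4.11) gives $-u_r\ge\frac13r\,ue^{u^2}$, whence

$$\frac{r^2}6\le\int_u^\infty e^{-v^2}\frac{dv}v\le\frac{e^{-u^2}}{2u^2}.$$

So $(m/T)^2=O(1/b)$ throughout the nonlinear stage $u\ge1$.

The analogue of $E$ is ${\cal E}=(u+ru_r)^2+r^2(e^{u^2}-1)$, and it obeys

$$d{\cal E}/dr=2r\left[(1-u^2)e^{u^2}-1\right]\le0 .$$

Hence $e^{u^2}=1+O(r^{-2})$. Since $(ru)_{rr}+e^{u^2}ru=0$, it follows that $ru={\cal A}\sin(r+\vartheta)+o(1)$, with ${\cal A}^2={\cal E}(\infty)$. The linear solution is $ru=u(0)\sin r$. Matching at $1\ll r\ll b^{1/2}$ shows that the WKB result of DP, their Eq. (4.10), remains valid after a phase shift $\vartheta$ and the substitution

$$\Delta\varphi\ \longrightarrow\ {\cal A}/\beta^{1/2}.\tag{4.12}$$

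To bound ${\cal A}$ we use an identity of Pohozaev's type [15],

$$\frac d{dr}\left[r^3(u_r^2+e^{u^2})+r^2uu_r\right]=r^2(3-u^2)\,e^{u^2}\le e^2r^2 .$$

It gives $D\equiv u_r^2+e^{u^2}+uu_r/r\le e^2/3$. Maximizing over $u^2$, we find

$${\cal E}=2r^2D-r^2u_r^2-r^2+\left(u^2-r^2e^{u^2}\right)\le\left(\tfrac23e^2-1\right)r^2-1-\ln r^2 .$$

We choose $r^{-2}=\frac23e^2-1$ and use the monotonicity of ${\cal E}$. For every solution of Eq. (4.11),

$${\cal A}^2\le\min\left\{\beta\Delta\varphi^2,\ \ln\left(\tfrac23e^2-1\right)\right\}<1.37 .\tag{4.13}$$

The first entry shows that the nonlinearity can only reduce the envelope, in agreement with the numerical findings of Ref. [6]. After the first threshold $u=O(b^{-1/4})$, so the later thresholds are in the linear regime.

## V. NONLINEAR DECAY DURING THE MATTER-DOMINATED ERA

We return to the exact equations. Once the thresholds are over, only radiation and dust remain. Dropping the Boltzmann tails, we assume that

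$$U=U_r+Ma\,m(x)=U_r+MX\nu(t)\qquad\text{for }X\ge X_e,\tag{5.1}$$

with positive constants $U_r$ and $M$. The dust may have any mass function obeying (M), with curvature $\beta_m\ge20$. Put

$$k=\tfrac12(3\beta_m-1),\qquad z=MX/U_r,\qquad Z=Ma/U_r\le z .$$

Thus $Z$ is the usual ratio of matter to radiation density.

Now $W=MX(\nu-1)$. Define also $N=Y\partial_YU=MXt\nu'$ and $\omega^2=kM/X$. By Eq. (2.3), $N\ge2W\ge2\omega^2Y^2$, and so

$$|Y\dot Y|\le\frac E{2\omega},\qquad\tanh^2x\le\frac E{kz\,U_r}.\tag{5.2}$$

Since $E$ is bounded, this already proves that $x\to0$ for every initial value.

To obtain the sharp rate, consider the corrected adiabatic invariant

$$J=X^{1/2}E-\tfrac12X^{-1/2}\dot X\,Y\dot Y .$$

Equations (3.2) give

$$X\dot E=\dot X(W-N),\qquad\frac d{d\eta}(Y\dot Y)=E-W-\tfrac12N,$$

$$2X\ddot X=MX+W-N,\qquad\dot X^2=U_r+MX+E .$$

Combining these, we find

$$4X^{3/2}\dot J=-(N-2W)(3X\dot X-Y\dot Y)+(U_r+E+W)\,Y\dot Y .\tag{5.3}$$

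The first term, which contains the anharmonicity, is nonpositive.

Let $X_2\ge X_e$ be any value at which $kz_2\ge4$ and $E_2\le U_r/10$. For $X\ge X_2$, using $\omega X=(kzU_r)^{1/2}$ and $k\ge29.5$,

$$\left|\frac J{X^{1/2}E}-1\right|\le\frac{\dot X}{4\omega X}\le\frac14\left(\frac{1.1}{kz}+\frac1k\right)^{1/2}<0.14 .$$

Equations (5.2) and (5.3), with $\dot X\ge U_r^{1/2}$, then give

$$\frac{d\ln J}{d\ln z}\le\frac{1.2}{8\times0.86}\,(kz)^{-1/2}.$$

The integral of the right-hand side from $z_2$ to infinity is less than $0.175$. Since $(1.14/0.86)\,e^{0.175}<1.6$, we obtain

$$E\le1.6\,E_2\left(\frac{z_2}z\right)^{1/2},\qquad\tanh^2x\le1.6\,\frac{E_2}{U_r}\,\frac{(kz_2)^{1/2}}{(kz)^{3/2}} .\tag{5.4}$$

We now combine this with the ceiling (4.6). Let all masses be parabolic with a common $\beta\ge20$. Choose $z_2=4/k\le0.136$, and assume that the thresholds are over by then, $X_e\le X_2$. [For $\beta\simeq40$ this corresponds to a temperature of about 10 eV.]

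If $x_{\rm in}>x_1$, the field must reach $x_1$ no later than $X_2$. Otherwise Eqs. (4.1), (4.6) and (5.2), applied at $X_1$, would give

$$\frac{kz_1}{1+z_1}\le(3\beta+1)\,\delta<3.3,$$

whereas $z_1>z_2$ makes the left-hand side larger than $3.5$. If instead $x_{\rm in}\le x_1$, then $E\le\epsilon U_0\le\delta U_0$. In both cases

$$E_2\le\delta\,\overline U(X_2)=\delta\,(1+z_2)\,U_r\le1.2\,U_r/\beta .$$

With $k\ge1.475\beta$, Eq. (5.4) yields $t^2\le2.15\,\beta^{-5/2}Z^{-3/2}$. Finally, $\alpha^2=3\beta^2x^2\le3\beta^2t^2/(1-t^2)$. Therefore, *for every initial value, and every thermal history obeying (T) and (5.1) with $X_e\le X_2$,*

$$\boxed{\ \alpha^2\le6.5\,\beta^{-1/2}Z^{-3/2}\qquad(\beta\ge20,\ Z\ge1)\ }\tag{5.5}$$

For comparison, the linear matter-era solution, DP Eq. (5.6), gives $\alpha^2\sim\beta^{1/2}Z^{-3/2}(\Delta\varphi)^2$. That expression grows with $\beta$ and is unbounded in $\Delta\varphi$.

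For unequal $\beta_A$ and $x_{\rm in}>x_1$, write the right-hand side of Eq. (4.4) as $e_*U_r$. If $e_*\le1/10$, the same reasoning gives Eq. (5.4) with $E_2\le e_*U_r$ and $kz_2=\max\{4,(3\beta+1)e_*\}$.

Neither exponent in Eq. (5.5) can be improved. To see this, take $U=U_0+Mam$ and $\beta\Delta\varphi^2=1$. Let $c$ and $c'$ denote positive constants independent of $\beta$, which may change from line to line.

By Eq. (3.6), $\beta t^2\le\frac13$ at all times, so $\nu-1\le c'\beta t^2$ and $N-2W\le c'\beta t^2W$. Then

$$dE/d\ln z=W-N\ge-c'\min\{E,\ kzE_{\rm in}\},$$

which gives $E_2\ge cE_{\rm in}\ge cU_0/\beta$. For $z\ge z_2$, Eqs. (5.3) and (5.4) give $d\ln J/d\ln z\ge-c'(kz)^{-1/2}$. Hence $E\ge cU_0\beta^{-1}(kz)^{-1/2}$.

Whenever $\dot Y=0$ we have $E=W$, and so $\alpha^2\ge c\,\beta^{-1/2}Z^{-3/2}$. This happens at arbitrarily late times by Sturm's comparison theorem, because $-\ddot Y/Y\ge\omega^2$ and $\omega^2\eta^2\to4k>\frac14$.

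## VI. OBSERVABLE CONSEQUENCES

We use the relations derived by DP, their Eqs. (6.10) and (6.16):

$$1-\gamma\simeq2\alpha_0^2,\qquad(\Delta a/a)_{\max}\simeq5.4\times10^{-5}(1-\gamma).\tag{6.1}$$

Here $\alpha_0$ is the present coupling to hadrons, and $\Delta a/a$ is the fractional difference in acceleration between uranium and hydrogen.

Consider first a common mass function, with the hadronic value $\beta=40.8\kappa$, $\kappa\ge\frac12$, and the measured ratio $Z_0\simeq3400$ [16]. Equation (5.5) gives

$$\alpha_0^2\le5.2\times10^{-6}\kappa^{-1/2},\qquad1-\gamma\le1.1\times10^{-5}\kappa^{-1/2}.\tag{6.2}$$

No choice of initial value or of early thresholds can produce a deviation as large as the Cassini uncertainty. [The limit $\alpha_0^2\lesssim10^{-6.5}\beta^{-1}$ of Ref. [5] is numerically smaller. It is inferred from the observed abundances and a numerical integration through the electron threshold, whereas Eq. (6.2) follows from the field equations alone.]

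Because it holds for all spectra, Eq. (6.2) takes no credit for the further damping produced by the known thresholds. By itself it does not reach the level of the free-fall tests.

To include that damping we use Sec. IV C. The first threshold in the list of DP is the top quark, with $\beta_t=35.74\kappa$. Inserting Eqs. (4.12) and (4.13) into Eq. (1.1) gives

$$(\Delta a/a)^{\max}_{\rm rms}\simeq3.8\times10^{-20}\,\kappa^{-5}{\cal A}^2\ \lesssim\ 5.3\times10^{-20}\,\kappa^{-5}.\tag{6.3}$$

For $\beta_t\Delta\varphi^2\ll1$, the first expression reduces to Eq. (1.1). At $\Delta\varphi=1$ it is smaller by at least a factor $26\kappa$, and the ceiling does not rise for larger displacements.

Equation (6.3) keeps the value $Z_0=13350$ used by DP, to allow a direct comparison. With $Z_0=3400$ the ceiling becomes $4\times10^{-19}\kappa^{-5}$.

Like Eq. (1.1), Eq. (6.3) is an estimate and not a rigorous inequality. It assumes random phases and strong, separated thresholds. The actual thresholds overlap [6], and $b_t\simeq4\kappa$ is only moderately large for $\kappa=1$.

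## VII. CONCLUSIONS

The steep dependence of the masses on the dilaton invalidates the linear theory at natural initial values. It also removes the main unknown of that theory, for the following reasons.

(i) The energy of an ideal gas is concave in the squared mass. This makes the excess expansion rate $E$ decrease, Eq. (3.5).

(ii) A distant dilaton is carried inward at the slow speed of the threshold. It arrives with an effective squared displacement of order $1/\beta$, Eqs. (4.4) and (4.6).

(iii) During this transport different solutions approach one another exponentially, Eq. (4.10). For large displacements, the present coupling is fixed by the mass functions and the thermal history.

(iv) The matter era converts the ceiling into the bound (5.5), whose exponents are optimal.

These statements are exact for the class of models defined in Secs. II, IV and V. That class omits vacuum energy, phase transitions, interaction corrections to the plasma, and heat exchange between species with different mass functions. The ceilings also need not be approached: an earlier inflationary stage may leave $\Delta\varphi$ extremely small [17].

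Within this framework, a large initial displacement cannot be invoked to enhance the violation of the equivalence principle. A signal well above the ceiling would have to be attributed to the coupling functions or to the thermal history.

## References

[1] B. Bertotti, L. Iess and P. Tortora, Nature **425**, 374 (2003).

[2] P. Touboul *et al.*, Phys. Rev. Lett. **129**, 121102 (2022).

[3] T. Damour and A. M. Polyakov, Nucl. Phys. B **423**, 532 (1994), hep-th/9401069.

[4] T. Damour and K. Nordtvedt, Phys. Rev. Lett. **70**, 2217 (1993); Phys. Rev. D **48**, 3436 (1993).

[5] T. Damour and B. Pichon, Phys. Rev. D **59**, 123502 (1999), astro-ph/9807176.

[6] A. Coc, K. A. Olive, J.-P. Uzan and E. Vangioni, Phys. Rev. D **73**, 083525 (2006), astro-ph/0601299.

[7] A. L. Erickcek, N. Barnaby, C. Burrage and Z. Huang, Phys. Rev. D **89**, 084074 (2014), arXiv:1310.5149.

[8] D. I. Santiago, D. Kalligas and R. V. Wagoner, gr-qc/9805044.

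[9] L. Järv, P. Kuusk and M. Saal, arXiv:1112.5308.

[10] A. M. Velásquez-Toribio, arXiv:2601.20156.

[11] A. Giusti and G. Fiore, arXiv:2611.41526.

[12] J. D. Bekenstein, Ann. Phys. (N.Y.) **82**, 535 (1974).

[13] S. Chandrasekhar, *An Introduction to the Study of Stellar Structure* (University of Chicago Press, 1939), Chap. IV.

[14] Y. Miyamoto, J. Differential Equations **264**, 2684 (2018), arXiv:1912.11231; Y. Miyamoto and Y. Naito, Ann. Mat. Pura Appl. **202**, 341 (2023).

[15] S. I. Pohozaev, Sov. Math. Dokl. **6**, 1408 (1965).

[16] Planck Collaboration, Astron. Astrophys. **641**, A6 (2020).

[17] T. Damour and A. Vilenkin, Phys. Rev. D **53**, 2981 (1996), hep-th/9503149.
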